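\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\def\rmlabel{\upshape({\itshape\roman*\,})}
\def\alabel{\upshape({\itshape\alph*\,})}
\let\eps=\varepsilon
\def\cG{\mathcal G}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Packing minor-closed families by modular arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Packings, minor-closed families, trees, designs}
\subjclass[2020]{05C70 (primary), 05C51 (secondary)}

\begin{abstract}
Messuti, R\"odl, and Schacht proved that bounded degree graphs from a
non-trivial minor-closed family, with at most $n$ vertices each and at most
$\binom n2$ edges altogether, pack into a complete graph of order $(1+o(1))n$.
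We give a short deterministic proof, whose only external ingredient is the
separator theorem. One explicit formula, adapted from a construction of Wilson,
takes the place of the nibble method, the existence theorem for resolvable
designs, and the probabilistic balancing argument.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{packing} of graphs $F_1,\dots,F_t$ into a graph $K$ consists of
embeddings of $F_1,\dots,F_t$ into $K$ whose images have no edges in common.
Much of the work on packing large graphs goes back to the following conjecture
of Gy\'arf\'as (see~\cite{GL}).

\begin{conj}\label{conj}
If $T_i$ is a tree of order $i$ for each $i\in[n]$, then $T_1,\dots,T_n$ pack
into~$K_n$.
\end{conj}

B\"ottcher, Hladk\'y, Piguet, and Taraz~\cite{BHPT} proved an approximate
version for trees of bounded degree, and Messuti, R\"odl, and
Schacht~\cite{MRS} extended it as follows. A minor-closed family is
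\emph{non-trivial} if it omits some graph, and for real $x$ we write $K_x$
for~$K_{\lfloor x\rfloor}$.

\begin{thm}[Messuti, R\"odl, and Schacht]\label{mcg}
Let $\eps>0$, let $\Delta\in\NN$, let $\cG$ be a non-trivial minor-closed
family, and let $n$ be sufficiently large in terms of $\eps$, $\Delta$,
and~$\cG$. Then any graphs $F_1,\dots,F_t\in\cG$ with
\begin{enumerate}[label=\alabel]
\item\label{ita} $v(F_i)\le n$ and $\Delta(F_i)\le\Delta$ for all $i\in[t]$, and
\item\label{itb} $e(F_1)+\dots+e(F_t)\le\binom n2$
\end{enumerate}
pack into $K_{(1+\eps)n}$.
\end{thm}

The proof in~\cite{MRS} removes a small separator from each $F_i$, packs the
remaining components, and puts the separators back greedily. Almost all of the
work lies in the middle step. It nests three decompositions, which come from the
theorem of Ray-Chaudhuri and Wilson on resolvable designs and from the nibble
theorems of Frankl and R\"odl and of Pippenger and Spencer. Two rounds of random
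permutations then spread the neighbours of the separators over the host graph.

Stronger theorems have been proved since. Ferber, Lee, and Mousset~\cite{FLM}
allowed the graphs to be spanning. Kim, K\"uhn, Osthus, and
Tyomkyn~\cite{KKOT} treated all graphs of bounded degree, which led to a proof
of Conjecture~\ref{conj} for bounded degree trees and large~$n$~\cite{JKKO}.
Ehard and Joos~\cite{EJ} shortened the proof of the result of~\cite{KKOT}, using
pseudorandom hypergraph matchings and the blow-up lemma. Allen, B\"ottcher,
Hladk\'y, and Piguet~\cite{ABHP} handled graphs of bounded degeneracy by
analysing a random greedy process. Each of these routes to Theorem~\ref{mcg}
rests on a substantial probabilistic argument.

We give an elementary proof of Theorem~\ref{mcg} and of its extension to
separable graphs from~\cite{MRS}; the later strengthenings are not reproved
here. We keep the first and the last step of~\cite{MRS} and replace the middle
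one. The point is that, for a suitable $q$ linear in $n$, deleting a small
proportion of the components turns each graph into $q$ disjoint copies of a
graph $H_i$ of bounded order. We place all the $H_i$ on one bounded vertex set
so that every pair is covered about equally often, which is a matter of
symmetry. An explicit formula then lifts this covering to a packing.

That formula is a variant of Wilson's algebraic construction of designs of
index one from designs of large index~\cite{W1,W2}. The version we need works
over the integers modulo~$m$ and is proved in full in Section~\ref{sec:lift}.

\section{Main technical result}

Minor-closedness enters only through the separator theorem of~\cite{AST}.

\begin{thm}[Alon, Seymour, and Thomas]\label{sep}
For each non-trivial minor-closed family $\cG$ there is a constant $c$ with the
following property. From any graph in $\cG$ of order $r$ one can delete at most
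$c\sqrt r$ vertices so that no remaining component has more than $r/2$ vertices.
\end{thm}

\begin{dfn}
A graph $F$ is \emph{$(\delta,s)$-separable} if there is a set $U$ of at most
$\delta v(F)$ vertices such that all components of $F-U$ have at most $s$
vertices.
\end{dfn}

We shall prove the following statement. It contains the main technical result
of~\cite{MRS}, where the definition of separability is slightly more
restrictive.

\begin{thm}\label{main}
Let $0<\eps\le1$, let $\Delta,s\in\NN$, and put $\delta=\eps^2/(100\Delta^4)$.
If $n$ is sufficiently large in terms of $\eps$, $\Delta$, and $s$, then any
$(\delta,s)$-separable graphs $F_1,\dots,F_t$ without isolated vertices that
satisfy \ref{ita} and \ref{itb} pack into $K_{(1+\eps)n}$.
\end{thm}

Theorem~\ref{mcg} follows by the usual iteration of the separator theorem,
which goes back to Lipton and Tarjan~\cite{LT}.

\begin{proof}[Proof of Theorem~\ref{mcg}]
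We may assume that $\eps\le1$ and that no $F_i$ has isolated vertices, as these
can be embedded last. So it suffices to show that every $F\in\cG$ is
$(\delta,s)$-separable for any positive integer $s\ge(4c/\delta)^2$.

As long as there is a component of order $r>s$, split it by Theorem~\ref{sep}
and charge $c/\sqrt r$ to each of its $r$ vertices. The total charge is at least
the number of deleted vertices. The orders of the components that charge a given
vertex all exceed $s$ and decrease by a factor of at least two each time. Hence
that vertex is charged at most
$cs^{-1/2}\sum_{j\ge0}2^{-j/2}\le4c/\sqrt s\le\delta$.
\end{proof}

In Section~\ref{sec:proof} we derive Theorem~\ref{main} from two lemmas. The
first is proved in Sections~\ref{sec:lift} and~\ref{sec:comp}, and the second in
Section~\ref{sec:sep}.

\section{Proof of the main result}\label{sec:proof}

As in~\cite{MRS}, we must prevent the neighbours of the separators from piling
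up on a single vertex of the host graph.

\begin{dfn}
A \emph{marked graph} is a graph $C$ in which some vertices are marked. Their
number is denoted by $b(C)$, and isomorphisms have to respect the marks. A
packing of marked graphs is \emph{$L$-balanced} if each vertex of the host graph
is the image of at most $L$ marked vertices.
\end{dfn}

\begin{lem}\label{l1}
Let $\xi>0$, let $s\in\NN$, and let $n$ be sufficiently large in terms of $\xi$
and~$s$. Let $C_1,\dots,C_t$ be marked graphs of order at most $n$, with
components of order at most $s$, and with $\sum_i e(C_i)\le\binom n2$. Then one
can delete from each $C_i$ components of total order at most $\xi n$ so that the
remaining graphs have a $\bigl(\frac1n\sum_i b(C_i)+\xi n\bigr)$-balanced
packing into $K_{(1+\xi)n}$.
\end{lem}

\begin{lem}\label{l2}
Let $F_1,\dots,F_t$ be graphs of maximum degree at most $\Delta$, let
$W_i\subseteq V(F_i)$ be sets of size at most $w$, and mark the vertices of
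$F_i-W_i$ that have a neighbour in~$W_i$. Let $L,M,N\in\NN$ satisfy
\[
M>w+\frac{tw}{L}+\Delta^2L\,.
\]
If the graphs $F_i-W_i$ have an $L$-balanced packing into $K_N$, then
$F_1,\dots,F_t$ pack into $K_{N+M}$.
\end{lem}

\subsection{Proof of Theorem~\ref{main}}
Put $\gamma=\eps/(10\Delta^2)$, so that $\delta=\gamma^2$. We first bound $t$ in
the same way as in~\cite{FLM}. While two of the graphs have order at most $n/2$,
replace them by their disjoint union. This preserves the hypotheses, and a
packing of the new graphs yields a packing of the old ones. In the end all
graphs but at most one have more than $n/2$ vertices, and hence more than $n/4$
edges. By~\ref{itb} we then have $t\le2n$.

Choose $U_i\subseteq V(F_i)$ with $|U_i|\le\delta n$ such that the components of
$C_i=F_i-U_i$ have order at most $s$. Mark the vertices of $C_i$ that have a
neighbour in $U_i$, so that $b(C_i)\le\Delta\delta n$. Apply Lemma~\ref{l1} with
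$\xi=\delta$, and let $W_i$ consist of $U_i$ and the vertices deleted from
$C_i$. Then $|W_i|\le w:=2\delta n$. Since only whole components were deleted,
the marked vertices of $F_i-W_i$ are exactly those with a neighbour in $W_i$.
Moreover,
\[
\frac1n\sum_{i}b(C_i)+\delta n\le3\Delta\delta n\le L:=\lceil\gamma n\rceil\,,
\]
so the graphs $F_i-W_i$ have an $L$-balanced packing into $K_N$, where
$N=\lfloor(1+\delta)n\rfloor$. Finally, $M=\lfloor(1+\eps)n\rfloor-N$ is at
least $9\Delta^2\gamma n-1$, whereas
\[
w+\frac{tw}L+\Delta^2L\le2\gamma^2n+4\gamma n+\Delta^2(\gamma n+1)
\le7\Delta^2\gamma n+\Delta^2\,.
\]
For large $n$, Lemma~\ref{l2} therefore packs $F_1,\dots,F_t$ into
$K_{(1+\eps)n}$. \qed

\section{Resolvable packings from modular arithmetic}\label{sec:lift}

We write $q\cdot H$ for the disjoint union of $q$ copies of $H$. Suppose that
the vertices of a complete graph are split into $k$ classes of size $q$, that
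$H_1,\dots,H_t$ are graphs with vertices in $[k]$, and that we want to pack the
graphs $q\cdot H_i$ with all copies of a vertex $v$ going to the $v$-th class.
There are $q^2$ edges between two classes, so no pair may be an edge of more
than $q$ of the $H_i$. The next lemma, our variant of Wilson's
construction~\cite{W1,W2}, shows that for suitable $q$ this condition is almost
sufficient.

\begin{lem}\label{lift}
Let $k\ge2$, let $m\in\NN$ be coprime to $k!$, and put $d=\binom k2$ and
$q=m^d$. Let $H_1,\dots,H_t$ be graphs with $V(H_i)\subseteq[k]$ such that every
pair is an edge of at most $(1-2^d/m)q$ of them. Then
$q\cdot H_1,\dots,q\cdot H_t$ pack into the complete graph on
$[k]\times\ZZ_m^d$ in such a way that all copies of each $v\in[k]$ are mapped
into $\{v\}\times\ZZ_m^d$.
\end{lem}

\begin{proof}
We index the coordinates of $\ZZ_m^d$ by the two-element subsets $p$ of $[k]$.

Split $[t]$ into \emph{batches} of at most $m^{d-1}$ indices, so that the graphs
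in a batch have the same edge set and, for each of the $2^d$ possible edge sets,
at most one batch has fewer than $m^{d-1}$ indices. A pair $p$ is an edge in at
most $m-2^d$ full batches, and hence in at most $m$ batches. Treating each
coordinate separately, we can thus give every batch a vector $c\in\ZZ_m^d$ such
that
\begin{equation}\label{eq:c}
\text{the batches in which $p$ is an edge have distinct values of $c_p$.}
\end{equation}
Within each batch, give the indices distinct vectors $a\in\ZZ_m^d$ with
$\sum_pa_p=0$. This is possible, as there are $m^{d-1}$ such vectors.

Let $i$ be an index with vector $a$, in a batch with vector $c$. For $v\in[k]$
define $z_i(v)\in\ZZ_m^d$ by
\[
z_i(v)_p=
\begin{cases}
v\,c_p&\text{if }v\in p,\\
v\,a_p&\text{if }v\notin p.
\end{cases}
\]
Label the $q$ copies of $H_i$ by the vectors $x\in\ZZ_m^d$, and map the vertex
$v$ of copy $x$ to
\[
\bigl(v,\,x+z_i(v)\bigr)\,.
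\]
This map is injective, so it is an embedding of $q\cdot H_i$.

Suppose that it uses the edge joining $(u,y)$ and $(v,y')$. Then $uv\in E(H_i)$
and $y'-y=z_i(v)-z_i(u)$. We show that this determines $i$, using that $u$, $v$,
and $v-u$ are invertible modulo $m$. The coordinate $uv$ of $y'-y$ equals
$(v-u)c_{uv}$. It determines $c_{uv}$, hence by~\eqref{eq:c} the batch of~$i$,
and hence the whole vector $c$. Any other coordinate $p$ of $y'-y$ equals
\[
va_p-uc_p\,,\qquad vc_p-ua_p\,,\qquad\text{or}\qquad(v-u)a_p\,,
\]
according as $p$ contains $u$, contains $v$, or contains neither. In each case
it determines~$a_p$. The remaining coordinate $a_{uv}$ is given by
$\sum_pa_p=0$. We have recovered the batch and the vector $a$, and therefore
$i$. So no edge is used by two of the embeddings.
\end{proof}

\section{Packing the components}\label{sec:comp}

We now bring the graphs of Lemma~\ref{l1} into the form required by
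Lemma~\ref{lift}. The marks will only have to be balanced on the set $[k]$,
because the copies of $H_i$ are translates of each other. Translations serve the
same purpose in the work of Dukes and Malloch~\cite{DM} and of Bowditch and
Dukes~\cite{BD} on balanced decompositions into copies of a fixed graph.

\subsection{Proof of Lemma~\ref{l1}}
Let $\sigma$ be the number of isomorphism types of connected marked graphs with
at most $s$ vertices. Fix an integer $k>1+\sigma s/\xi$ and put $d=\binom k2$.
Given $n$, let $m$ be the least positive integer with $m\equiv1\pmod{k!}$ and
$(k-1)m^d\ge n$, and put $q=m^d$. As $n\to\infty$ we have $m\to\infty$ and
$(m-k!)^d/m^d\to1$, so the minimality of $m$ gives $q=(1+o(1))n/(k-1)$. Thus,
for large $n$,
\begin{equation}\label{eq:q}
n\le(k-1)q\,,\qquad kq\le(1+\xi)n\,,\qquad\text{and}\qquad\sigma sq\le\xi n\,.
\end{equation}

\subsubsection{Rounding}
From each $C_i$ delete fewer than $q$ components of each type, so that the
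number of remaining components of that type is divisible by $q$. This removes at
most $\sigma sq\le\xi n$ vertices from $C_i$. What is left has the form
$q\cdot H_i$ for a marked graph~$H_i$, possibly empty, and
\begin{equation}\label{eq:H}
v(H_i)\le\frac nq<k\,,\qquad
\sum_ie(H_i)\le\frac{n^2}{2q}\,,\qquad
\sum_ib(H_i)\le\frac1q\sum_ib(C_i)\,.
\end{equation}

\subsubsection{Symmetrising}
Divide $H_1,\dots,H_t$ into groups of $k!$ isomorphic marked graphs, leaving over
fewer than $k!$ of each isomorphism type. As $v(H_i)<k$, at most $R$ graphs are
left over, where $R$ depends only on $k$. We now identify each $V(H_i)$ with a
subset of~$[k]$. For the leftover graphs we do so arbitrarily. For each group we
fix one copy $H$ of its graph with $V(H)\subseteq[k]$, and identify the members
of the group with the images of $H$ under the $k!$ permutations of $[k]$.

By symmetry, within a group all $d$ pairs are edges equally often, and all $k$
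vertices are marked equally often. So by~\eqref{eq:q} and~\eqref{eq:H}, for
large $n$, every pair is an edge of at most
\[
\frac1d\sum_ie(H_i)+R\le\frac{n^2}{k(k-1)q}+R
\le\Bigl(1-\frac1k\Bigr)q+R\le\Bigl(1-\frac{2^d}m\Bigr)q
\]
of the graphs $H_i$, and every $v\in[k]$ is marked in at most
\begin{equation}\label{eq:marks}
\frac1k\sum_ib(H_i)+R\le\frac1n\sum_ib(C_i)+\xi n
\end{equation}
of them.

\subsubsection{Lifting}
Lemma~\ref{lift} now packs the graphs $q\cdot H_i$ into a complete graph of order
$kq\le(1+\xi)n$. A vertex $(v,y)$ is the image of at most one vertex of
$q\cdot H_i$, and that vertex is marked only if $v$ is marked in $H_i$.
By~\eqref{eq:marks}, the packing is balanced as required. \qed

\section{Packing the separators}\label{sec:sep}

The last step is the greedy argument of Messuti, R\"odl, and
Schacht~\cite{MRS}, which we include to keep the proof complete.

\subsection{Proof of Lemma~\ref{l2}}
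Add a set $Y$ of $M$ new vertices to $K_N$ to form $K_{N+M}$. We embed the
vertices of $W_1,\dots,W_t$ into $Y$ one at a time, so that the graphs induced
by the embedded vertices always form a packing. The \emph{load} of a host vertex
is the number of $i$ for which it is currently the image of a marked vertex of
$F_i-W_i$ or of a vertex of $W_i$. All loads are at most $L$ at the start, and
we keep them so.

An edge of $F_i$ whose image meets $Y$ has one end in $W_i$, and its other end
is marked or lies in $W_i$. Hence each host vertex lies in at most $\Delta L$
used edges that meet $Y$. To embed the next vertex $u\in W_i$, we exclude those
$y\in Y$ which
\begin{enumerate}[label=\rmlabel]
\item are already the image of a vertex of $W_i$,
\item have load $L$, or
\item are joined by a used edge to the image of an embedded neighbour of $u$.
\end{enumerate}
The first condition excludes at most $w$ vertices. The second excludes at most
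$tw/L$, since the loads in $Y$ sum to at most $tw$. The third excludes at most
$\Delta\cdot\Delta L$. By the assumption on $M$ some $y\in Y$ remains, and we
map $u$ to it. The map on $F_i$ stays injective, no edge is used twice, and no
load exceeds $L$. When all vertices have been embedded, we have a packing of
$F_1,\dots,F_t$ into $K_{N+M}$. \qed

\begin{thebibliography}{99}

\bibitem{ABHP}
P.~Allen, J.~B\"ottcher, J.~Hladk\'y, and D.~Piguet,
\emph{Packing degenerate graphs},
Adv. Math. \textbf{354} (2019), 106739.

\bibitem{AST}
N.~Alon, P.~Seymour, and R.~Thomas,
\emph{A separator theorem for nonplanar graphs},
J. Amer. Math. Soc. \textbf{3} (1990), 801--808.

\bibitem{BHPT}
J.~B\"ottcher, J.~Hladk\'y, D.~Piguet, and A.~Taraz,
\emph{An approximate version of the tree packing conjecture},
Israel J. Math. \textbf{211} (2016), 391--446.

\bibitem{BD}
F.~C. Bowditch and P.~J. Dukes,
\emph{Local balance in graph decompositions},
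arXiv:2002.08895.

\bibitem{DM}
P.~Dukes and A.~Malloch,
\emph{An existence theory for loopy graph decompositions},
J. Combin. Des. \textbf{19} (2011), 280--289.

\bibitem{EJ}
S.~Ehard and F.~Joos,
\emph{A short proof of the blow-up lemma for approximate decompositions},
arXiv:2001.03506.

\bibitem{FLM}
A.~Ferber, C.~Lee, and F.~Mousset,
\emph{Packing spanning graphs from separable families},
Israel J. Math. \textbf{219} (2017), 959--982.

\bibitem{GL}
A.~Gy\'arf\'as and J.~Lehel,
\emph{Packing trees of different order into $K_n$},
Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai, vol.~18,
North-Holland, 1978, pp.~463--469.

\bibitem{JKKO}
F.~Joos, J.~Kim, D.~K\"uhn, and D.~Osthus,
\emph{Optimal packings of bounded degree trees},
J. Eur. Math. Soc. \textbf{21} (2019), 3573--3647.

\bibitem{KKOT}
J.~Kim, D.~K\"uhn, D.~Osthus, and M.~Tyomkyn,
\emph{A blow-up lemma for approximate decompositions},
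Trans. Amer. Math. Soc. \textbf{371} (2019), 4655--4742.

\bibitem{LT}
R.~J. Lipton and R.~E. Tarjan,
\emph{Applications of a planar separator theorem},
SIAM J. Comput. \textbf{9} (1980), 615--627.

\bibitem{MRS}
S.~Messuti, V.~R\"odl, and M.~Schacht,
\emph{Packing minor-closed families of graphs into complete graphs},
J. Combin. Theory Ser. B \textbf{119} (2016), 245--265; arXiv:1602.06780.

\bibitem{W1}
R.~M. Wilson,
\emph{An existence theory for pairwise balanced designs, III: Proof of the
existence conjectures},
J. Combin. Theory Ser. A \textbf{18} (1975), 71--79.

\bibitem{W2}
R.~M. Wilson,
\emph{Decompositions of complete graphs into subgraphs isomorphic to a given
graph},
Proceedings of the Fifth British Combinatorial Conference (Aberdeen, 1975),
Congr. Numer. \textbf{15} (1976), 647--659.

\end{thebibliography}

\end{document}
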